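\documentclass{article}

\usepackage{amsmath,amssymb,fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\OO{{\mathcal O}}
\newcommand\PP{{\mathcal P}}
\newcommand\mm{{\mathfrak m}}
\newcommand\qed{\hfill$\square$}

\title{Rational Solutions of the Modular Fermat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the system $\Phi_N(x,u)=\Phi_M(y,v)=0$, $u+v=1$ has no solution with $x,y$ rational non-CM $j$-invariants when $\max\{N,M\}\ge 10^{16}$, and we determine exactly which primes can divide~$NM$. Pila, who posed the problem, obtained a non-explicit bound in the case where $\max\{N,M\}$ is prime.
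\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Throughout, $\Phi_N$ is the classical modular polynomial of level~$N$, and a \textsl{singular modulus} is the $j$-invariant of an elliptic curve with complex multiplication.

Fermat's equation asks for two rational numbers whose $N$th powers add up to~$1$. In the dictionary between the multiplicative group and the $j$-line, the $N$th power map becomes the correspondence $\Phi_N=0$. This led Pila~\cite{Pi17} to the \textsl{modular Fermat equation}
\begin{equation}
\label{efermat}
\Phi_N(x,u)=0,\qquad \Phi_M(y,v)=0,\qquad u+v=1,
\end{equation}
to be solved in $x,y\in\Q$. The numbers~$u$ and~$v$ are algebraic, and need not be rational.

The case where both~$x$ and~$y$ are singular moduli is settled by a theorem of Kühne \cite[Theorem~5]{Ku13}: the sum of two singular moduli is never~$1$. If~$x$ alone is a singular modulus, then $\Phi_N(x,x)=0$ for infinitely many~$N$, and we get trivial solutions with $u=x$, $y=v=1-x$ and $M=1$. We therefore call a solution of~\eqref{efermat} \textsl{non-special} if $x,y\in\Q$ and neither is a singular modulus.

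The analogue of the asymptotic form of Fermat's Last Theorem is the assertion that non-special solutions exist for only finitely many pairs $(N,M)$. Pila proved the following part of it.

\begin{theorem}[Pila~\cite{Pi17}]
\label{thpila}
There is a constant~$L$ such that~\eqref{efermat} has no non-special solution when $\max\{N,M\}$ is a prime number exceeding~$L$.
\end{theorem}

His proof, which applies to more general curves than $u+v=1$, compares a lower bound for Galois orbits with an upper bound coming from o-minimal point counting. It gives no value for~$L$. Primality is needed for the lower bound; see also Najman~\cite{Na18}.

We prove the assertion for arbitrary~$N$ and~$M$, with explicit constants. Set
$$
\PP=\{2,3,5,7,11,13,17,37\}.
$$

\begin{theorem}
\label{thmain}
Assume that~\eqref{efermat} has a non-special solution. Then
\begin{equation}
\label{eprimes}
\text{every prime divisor of~$NM$ belongs to~$\PP$,}
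\end{equation}
and
\begin{equation}
\label{ebound}
\max\{N,M\}<10^{16}.
\end{equation}
\end{theorem}

\begin{remark}
\upshape
\begin{enumerate}
\item
The set~$\PP$ cannot be made smaller. For $\ell\in\PP$, let~$x$ and~$u$ be the $j$-invariants of two non-CM curves over~$\Q$ linked by an isogeny of degree $N=\ell$, and take $M=1$ and $y=v=1-u$. For $\ell=2,3,5,7,13$ there are infinitely many choices. For $\ell=11,17,37$ take $u=-11^2$, $-17^2\cdot101^3/2$, $-7\cdot11^3$, respectively; then $1-u$ is not a singular modulus. In particular, Theorem~\ref{thpila} holds with $L=37$, and with no smaller value.

\item
When $N=M$ is a prime $p\ge17$ there is no non-special solution at all; see Remark~\ref{rend}.

\item
The mere existence of a bound in~\eqref{ebound} can plausibly be obtained by inserting recent results on Galois images into Pila's argument. Our proof uses no point counting, and this is what gives~\eqref{eprimes} and a numerical bound.
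\end{enumerate}
\end{remark}

All conjugates of the point $(u,v)$ lie on the line $u+v=1$. When a large prime~$p$ divides~$N$, many conjugates of~$u$ are common roots of two polynomials $\Phi_p(X,z)$ and $\Phi_p(1-X,z')$. Working modulo~$p^2$, we show that the differential equation of the $j$-function modulo~$p$ would then be invariant under $X\mapsto1-X$ to high order, which it is not. This is in the spirit of Coleman's work~\cite{Co87} on ramified torsion points. For small primes we intersect two curves, as in the proofs of the multiplicative Manin--Mumford theorem reported by Lang~\cite{La65}.

Section~\ref{smod} collects what we need about~$\Phi_p$ modulo~$p^2$. In Section~\ref{scommon} we bound the number of common roots; the result, Theorem~\ref{thcommon}, holds for arbitrary complex~$z$ and~$z'$. Section~\ref{sgalois} produces the conjugates, and Section~\ref{sproof} contains the proof of Theorem~\ref{thmain}.

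\section{The Modular Polynomial Modulo~$p^2$}
\label{smod}

In this section and the next, $p\ge17$ is a prime. We write~$\val$ for the valuation of~$\overline\Q_p$ with $\val p=1$, and $\OO$,~$\mm$ for its ring of integers and maximal ideal. A bar denotes reduction modulo~$\mm$. For $\xi\in\overline\F_p$, the order of a rational function at~$\xi$ is denoted by~$\ord_\xi$.

\subsection{Kronecker's Congruence}

Kronecker's congruence states that
\begin{equation}
\label{ekron}
\Phi_p(X,Y)=(X^p-Y)(X-Y^p)+pR(X,Y),\qquad R\in\Z[X,Y].
\end{equation}
Define $G,H\in\F_p(X)$ by
$$
G(X)=\frac{R(X,X^p)}{X-X^{p^2}},\qquad H(X)=X^{p-1}+G'(X).
$$
The function~$G$ describes the Deligne--Tate lift of Frobenius modulo~$p^2$. The next lemma belongs to the circle of ideas in \cite{Dw69,dS94}. We regard $j=q^{-1}+744+\cdots$ as a Laurent series and put $\theta=q\,d/dq$.

\begin{lemma}
\label{lh}
We have $H(j)=(\theta j)^{p-1}$ in $\F_p((q))$. Moreover,
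\begin{equation}
\label{eorders}
\ord_\xi H=
\begin{cases}
0,&\text{$\xi\ne0,1728$ ordinary},\\
-2,&\text{$\xi\ne0,1728$ supersingular},\\
(p-1)/2,&\xi=1728,\ p\equiv1\bmod4,\\
(p-3)/2,&\xi=1728,\ p\equiv3\bmod4.
\end{cases}
\end{equation}
\end{lemma}

\paragraph{Proof.}
Write $j(q^p)=j^p+p\delta$ with $\delta\in\Z((q))$. Substituting into $\Phi_p(j,j(q^p))=0$ and dividing by~$p$, we find $\delta\equiv G(j)\bmod p$. Applying $p^{-1}\theta$ to $j(q^p)=j^p+p\delta$ gives
$$
(\theta j)(q^p)=j^{p-1}\theta j+\theta\delta.
$$
Modulo~$p$ this reads $(\theta j)^p=H(j)\,\theta j$, which is the first assertion.

Let~$\Delta$ be the discriminant form and~$E_k$ the normalized Eisenstein series. From $\theta j=-E_4^2E_6/\Delta$ we get $(\theta j)^6=j^4(j-1728)^3\Delta$. We have $E_{p-1}\equiv1\bmod p$, and by \cite[Theorem~1]{KZ98}
$$
E_{p-1}^{12}/\Delta^{p-1}\equiv\prod_s(j-s)^{12/w_s}\bmod p.
$$
Here~$s$ runs over the supersingular invariants, $w_0=3$, $w_{1728}=2$, and $w_s=1$ otherwise. Hence
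$$
H^6=X^{4(p-1)}(X-1728)^{3(p-1)}\prod_s(X-s)^{-12/w_s},
$$
and~\eqref{eorders} follows. \qed

\bigskip

For $z\in\OO$ put $F_z(X)=R(X,z)/(X-z^p)$, so that
\begin{equation}
\label{efz}
\frac{\Phi_p(X,z)}{X-z^p}=X^p-z+pF_z(X).
\end{equation}
Suppose that $\bar z=\xi^p$. Then $\bar F_z=R(X,\xi^p)/(X-\xi^{p^2})$. Since $X^p-\xi^p=(X-\xi)^p$, we have $\ord_\xi(\bar F_z-G)\ge p-1$, and therefore
\begin{equation}
\label{eapprox}
\ord_\xi\bigl(X^{p-1}+\bar F_z'-H\bigr)\ge p-2.
\end{equation}

\subsection{The Schwarzian Equation}

The Schwarzian derivative of $\log q$ with respect to~$j$ is classically known to be $S(j)$, where
\begin{equation}
\label{es}
S(X)=\frac4{9X^2}+\frac3{8(X-1728)^2}-\frac{23}{72X(X-1728)}.
\end{equation}
Explicitly, if $\lambda=-\theta^2j/(\theta j)^2$ is the logarithmic derivative of $1/\theta j$ with respect to~$j$, then $d\lambda/dj-\lambda^2/2=S(j)$. This is an identity in $\Z[1/6]((q))$, so it can be reduced modulo~$p$. By Lemma~\ref{lh}, the reduction of~$\lambda$ is $(H'/H)(j)$. Thus in $\F_p(X)$ we have
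\begin{equation}
\label{eschwarz}
\Lambda'-\tfrac12\Lambda^2=S,\qquad\text{where }\Lambda=H'/H.
\end{equation}

\begin{lemma}
\label{lsym}
For $\xi\in\overline\F_p$ put $\mu(\xi)=\min\{\ord_\xi H,\ord_{1-\xi}H\}$. Then
$$
\ord_\xi\bigl(H(X)-H(1-X)\bigr)\le\mu(\xi)+7.
$$
\end{lemma}

\paragraph{Proof.}
Let $D(X)=S(X)-S(1-X)\in\F_p(X)$. The coefficient of~$X^{-2}$ in its expansion at~$0$ is $4/9$ if $p\nmid1727$, and $4/9-3/8=5/72$ otherwise. So $D\ne0$. It has a denominator of degree~$8$ and vanishes to order at least~$3$ at infinity. Hence $\ord_\xi D\le5$.

Put $H_1(X)=H(1-X)$ and $\Lambda_1=H_1'/H_1$. By~\eqref{eschwarz} we have $\Lambda_1'-\frac12\Lambda_1^2=S(1-X)$. Suppose that $\ord_\xi(H-H_1)\ge\mu(\xi)+8$. Then~$H$ and~$H_1$ both have order $\mu(\xi)$ at~$\xi$, and $\ord_\xi(H_1/H-1)\ge8$. It follows that $\ord_\xi(\Lambda-\Lambda_1)\ge7$. Since~$\Lambda$ and~$\Lambda_1$ have at most simple poles,
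$$
D=(\Lambda-\Lambda_1)'-\tfrac12(\Lambda-\Lambda_1)(\Lambda+\Lambda_1)
$$
has order at least~$6$ at~$\xi$, a contradiction. \qed

\section{Comparing Two Hecke Orbits}
\label{scommon}

In this section we count the distinct common roots of
\begin{equation}
\label{etwo}
\Phi_p(X,z)\qquad\text{and}\qquad\Phi_p(1-X,z').
\end{equation}

\begin{theorem}
\label{thcommon}
Let $p\ge17$ be a prime and $z,z'\in\C$. Then the polynomials~\eqref{etwo} have fewer than~$p$ common roots. If $p\ne157,691$, they have at most~$11$.
\end{theorem}

We embed $\Q(z,z')$ in~$\overline\Q_p$ and assume that there is a common root. Since~$\Phi_p$ is monic in each variable, either $z$,~$z'$ and all the roots lie in~$\OO$, or none of them does. We treat the two cases in turn, and then prove a supplement for $p=691$.

\subsection{The case $z,z'\in\OO$}

\begin{proposition}
\label{pdisc}
Let $z,z'\in\OO$, and suppose that the polynomials~\eqref{etwo} have~$k$ common roots with the same reduction~$\xi$. Then $k\le\mu(\xi)+10$.
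\end{proposition}

\paragraph{Proof.}
Since $\mu(\xi)\ge-2$, we may assume that $k\ge3$. Then~$\xi$ is a multiple root of $(X^p-\bar z)(X-\bar z^p)$, so $\bar z=\xi^p$. In the same way $\bar z'=(1-\xi)^p$.

Define $W\in\Z[X]$ by $X^p+(1-X)^p=1+pW(X)$, and put
$$
U(X)=W(X)+F_z(X)+F_{z'}(1-X),\qquad Q(X)=(X-z^p)(1-X-z'^p).
$$
Adding two instances of~\eqref{efz} gives
$$
\frac{\Phi_p(X,z)}{X-z^p}+\frac{\Phi_p(1-X,z')}{1-X-z'^p}=1-z-z'+pU(X).
$$
We have $QU\in\OO[X]$, and the polynomial
$$
\Psi=(1-z-z')Q+pQU
$$
vanishes at the~$k$ common roots. If $\val(1-z-z')<1$, then $\Psi/(1-z-z')$ lies in $\OO[X]$ and reduces to~$\bar Q$, which is not divisible by $(X-\xi)^3$. Hence $1-z-z'=pc$ with $c\in\OO$, and the reduction $\bar Q\,(\bar c+\bar U)$ of $\Psi/p$ is divisible by $(X-\xi)^k$. This gives $\ord_\xi(\bar c+\bar U)\ge k-2$, and so
$$
\ord_\xi\bar U'\ge k-3.
$$
On the other hand,
$$
U'(X)=\bigl(X^{p-1}+F_z'(X)\bigr)-\bigl((1-X)^{p-1}+F_{z'}'(1-X)\bigr).
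$$
As $k\le p+1$, inequality~\eqref{eapprox} now shows that $\ord_\xi(H(X)-H(1-X))\ge k-3$. We conclude by Lemma~\ref{lsym}. \qed

\bigskip

By~\eqref{eorders}, we have $\mu(\xi)\le0$ unless both~$\xi$ and $1-\xi$ lie in $\{0,1728\}$. Since $1727=11\cdot157$ and $3455=5\cdot691$, the latter happens only when
\begin{equation}
\label{eexc}
p=157,\quad\{\xi,1-\xi\}=\{0,1728\},\qquad\text{or}\qquad p=691,\quad\xi=1-\xi=1728.
\end{equation}
In these two cases $\mu(\xi)\le(p-1)/2$. By~\eqref{ekron}, all roots of $\Phi_p(X,z)$ except at most one have the same reduction. So the number of common roots is at most~$11$ for $p\ne157,691$, and at most $11+(p-1)/2<p$ for these two primes. This proves Theorem~\ref{thcommon} in the integral case.

\subsection{The case $z,z'\notin\OO$}

We show that here there are at most~$5$ common roots. By Tate's uniformization, $z=j(q)$ and $z'=j(q')$ with $q,q'\in\mm$. The roots of $\Phi_p(X,z)$ are $j(q^p)$ and the numbers $j(s)$ with $s^p=q$, and similarly for~$z'$. Six common roots would therefore give at least four values of~$s$ for which
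\begin{equation}
\label{etate}
j(s)+j(s')=1,\qquad s^p=q,\qquad s'^p=q'
\end{equation}
has a solution~$s'$. Fix one such pair $(s,s')$ and put $c=s'/s$. Comparing the leading terms in~\eqref{etate}, we see that $c\equiv-1\bmod\mm$.

Any other pair has the form $(\zeta s,\zeta^ns')$, where~$\zeta$ is a primitive $p$th root of unity. We have
$$
j(\zeta s)-j(s)\in(\zeta^{-1}-1)s^{-1}(1+\mm),
$$
and the analogous relation for $j(\zeta^ns')-j(s')$. The two differences add up to~$0$. Hence
$$
n\equiv\frac{\zeta^{-n}-1}{\zeta^{-1}-1}\equiv-c\equiv1\bmod\mm,
$$
that is, $\zeta^n=\zeta$. Consequently the power series
$$
T\bigl(j(T)+j(cT)-1\bigr)=(1+c^{-1})+1487\,T+196884(1+c)T^2+21493760(1+c^2)T^3+\cdots
$$
has four distinct zeros in~$\mm$. Its coefficients are integral, so the first four lie in~$\mm$. Thus~$p$ divides both $1487$ and $2\cdot21493760=2^{12}\cdot5\cdot2099$. These numbers are coprime, and Theorem~\ref{thcommon} is proved. \qed

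\subsection{The Prime~$691$}

Proposition~\ref{pdisc} is too weak for our purposes in the second case of~\eqref{eexc}, where we will use the following lemma. Here and in Section~\ref{sproof} we put
$$
K=\Q_p^{\mathrm{ur}}(p^{1/6}).
$$

\begin{lemma}
\label{l691}
Let $p=691$ and $z,z'\in K$. Then the polynomials~\eqref{etwo} have no common root $u\in\OO$ with $\bar u=1728$ and $[K(u):K]=346$.
\end{lemma}

\paragraph{Proof.}
Put $k=346=(p+1)/2$ and $P(T,A)=\Phi_p(1728+T,1728+A)$. This polynomial is symmetric and congruent to $(T^p-A)(T-A^p)$ modulo~$p$. Since $p\equiv3\bmod4$, the automorphism of order~$4$ of the curve with invariant~$1728$ permutes its subgroups of order~$p$ in pairs. Hence
$$
P(T,0)=f(T)^2,\qquad f(T)=T^k+p\,r(T),\qquad r=r_0+r_1T+\cdots\in\Z[T].
$$

We first show that
\begin{equation}
\label{er}
p\nmid r_0r_1.
\end{equation}
Take $z=1728$ and $X=1728+T$ in~\eqref{efz}, and write $1728^p-1728=pb$. The left-hand side is $f(T)^2/(T-pb)$, which is congruent to $T^p+pbT^{p-1}+2pT^{k-1}r(T)$ modulo~$p^2$. Differentiating and using~\eqref{eapprox}, we obtain
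$$
H(1728+T)=2(k-1)r_0T^{k-2}+2kr_1T^{k-1}+O(T^k).
$$
By~\eqref{eorders} we have $p\nmid r_0$. If~$p$ divided~$r_1$, then we would have $\Lambda=(k-2)/T+O(T)$, and by~\eqref{eschwarz} the residue of~$S$ at~$1728$ would vanish. That residue is $-23/(72\cdot1728)$. This proves~\eqref{er}.

Now let~$u$ be a root as in the statement, and put $t=u-1728$ and $a=z-1728$. Both lie in~$\mm$, and $\val a\in\frac16\Z\cup\{\infty\}$. The product of the roots of $P(T,a)$ is $f(a)^2$, which has valuation~$2$. Since~$t$ has~$k$ conjugates over~$K$, we get $0<\val t\le2/k$. Write
$$
P(T,A)=f(T)^2+f(A)^2-f(0)^2+TA\,P_1(T,A),\qquad P_1\equiv-1-(TA)^{p-1}\bmod p.
$$
We have $P_1(t,a)\equiv-1\bmod p$ and $f(a)^2-f(0)^2\in p^2a\OO$. So $P(t,a)=0$ gives
\begin{equation}
\label{eft}
f(t)^2\in at\,(1+p\OO).
\end{equation}

If $\val t<1/k$, then~\eqref{eft} gives $\val t=(\val a)/p$ with $0<\val a<2$. This is impossible because $\val t\in\frac1{6k}\Z$. If $\val t>1/k$, then~\eqref{eft} gives $\val t=2-\val a\in\frac16\Z$, which is impossible because $0<\val t\le2/k$. Hence $\val t=1/k$. It follows that $\val f(t)\ge1$, and so $\val a\ge2$.

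Let~$K'$ be the quadratic extension of~$K$; it contains the square roots of all elements of~$K$. By~\eqref{eft},
$$
f(t)\equiv p\alpha\sqrt t\bmod p^2\qquad\text{for some }\alpha\in K'\cap\OO.
$$
The same argument applies to $1-u$ and~$z'$, with~$t$ replaced by $t'=(1-u)-1728=-t-5p$. Since $t'/t\equiv-1\bmod p^{1-1/k}$ and~$k$ is even, we obtain
$$
t^k+p\,r(-t)\equiv f(t')\equiv p\alpha'\sqrt t\bmod p^{3/2}\qquad\text{for some }\alpha'\in K'\cap\OO.
$$
Subtracting,
$$
r(t)-r(-t)\equiv(\alpha-\alpha')\sqrt t\bmod p^{1/2}.
$$
By~\eqref{er}, the left-hand side has valuation $1/k$. The valuation of the right-hand side is either $1/(2k)$ or at least $1/12$. This is a contradiction. \qed

\section{Galois Action on Isogenies}
\label{sgalois}

Let~$G_\Q$ be the absolute Galois group of~$\Q$. A subgroup of an elliptic curve over~$\Q$ is called \textsl{rational} if it is stable under~$G_\Q$. An element~$\sigma$ of a profinite group is a \textsl{pro-$\ell$ element} if $\sigma^{\ell^n}\to1$. A pro-$\ell$ element of a quotient of~$G_\Q$ lifts to a pro-$\ell$ element of~$G_\Q$. In this section~$\val$ is the $\ell$-adic valuation, with $\val\ell=1$.

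\subsection{Images of Galois}

For $\ell\in\PP$ define~$m_\ell$ as follows.
$$
\begin{array}{c|cccccccc}
\ell&2&3&5&7&11&13&17&37\\
\hline
m_\ell&32&27&25&49&121&13&17&37
\end{array}
$$

\begin{proposition}
\label{pimages}
Let~$E$ be an elliptic curve over~$\Q$ without complex multiplication.
\begin{enumerate}
\item
\label{imazur}
If~$E$ has a rational subgroup of prime order~$\ell$, then $\ell\in\PP$. If $\ell\ge17$, then $j(E)$ is one of
$$
-17^2\cdot101^3/2,\quad-17\cdot373^3/2^{17},\quad-7\cdot11^3,\quad-7\cdot137^3\cdot2083^3.
$$
\item
\label{icartan}
If $p\ge17$ and the image of~$G_\Q$ on $E[p]$ has order prime to~$p$, then this image lies in the normalizer of a non-split Cartan subgroup.
\item
\label{iladic}
Let $\ell\in\PP$. If $\ell\ge17$, assume that~$E$ has a rational subgroup of order~$\ell$. Then either the image of~$G_\Q$ in $\GL_2(\Z_\ell)$ contains all matrices congruent to~$I$ modulo~$m_\ell$, or~$\ell$ is odd and the image is the full preimage of the normalizer of a non-split Cartan subgroup of $\GL_2(\Z/\ell^n\Z)$ for some~$n$.
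\end{enumerate}
\end{proposition}

Item~\ref{imazur} is Mazur's theorem~\cite{Ma78}. Item~\ref{icartan} follows from Dickson's classification, the exceptional groups being excluded by Serre \cite[\S8.4]{Se81} and the split case by Bilu, Parent and Rebolledo~\cite{BPR13}. Item~\ref{iladic} follows from the classification of Rouse, Sutherland and Zureick-Brown \cite{RZB15,RSZB22}. The cases left open there are covered by Furio~\cite{Fu24} and by Bourdon and Ejder; both results are stated in \cite[Sections~4 and~5]{BE25}.

Let $P\in\Z_\ell^2$ be a primitive vector. The subgroup generated by~$P$ modulo~$\ell^a$ is stable under $g\in\GL_2(\Z_\ell)$ if and only if $\val\det(P,gP)\ge a$.

\begin{lemma}
\label{lpower}
Let $g\in\GL_2(\Z_\ell)$ be a pro-$\ell$ element. Assume that $g\equiv I\bmod4$ if $\ell=2$, and that $g\equiv I\bmod3$ if $\ell=3$. Then
$$
\val\det(P,g^\ell P)=\val\det(P,gP)+1.
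$$
\end{lemma}

\paragraph{Proof.}
Let $\alpha,\beta$ be the eigenvalues of~$g$. The valuations of $\alpha-1$ and $\beta-1$ are at least~$2$ for $\ell=2$, at least~$1$ for $\ell=3$, and at least $1/2$ for $\ell\ge5$. In each case they exceed $1/(\ell-1)$. By the Cayley--Hamilton theorem, $g^\ell=AI+Bg$ with $B=\prod_\zeta(\alpha-\zeta\beta)$, the product being over the primitive $\ell$th roots of unity. Each factor has valuation $1/(\ell-1)$, so $\val B=1$. \qed

\begin{corollary}
\label{corbits}
Under the assumptions of Proposition~\ref{pimages}.\ref{iladic}, there is a pro-$\ell$ element $\sigma\in G_\Q$ such that, for $\ell^a\ge m_\ell$, every orbit of~$\sigma$ on the cyclic subgroups of~$E$ of order~$\ell^a$ has length $\ell^a/m_\ell$.
\end{corollary}

\paragraph{Proof.}
In both alternatives the image contains a matrix $g=I+m_\ell\omega$, where~$\omega$ has no eigenvector in~$\F_\ell^2$. Then $\val\det(P,gP)=\val m_\ell$ for every primitive~$P$. Apply Lemma~\ref{lpower} repeatedly, and lift~$g$ to~$G_\Q$. \qed

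\subsection{The Conjugates of a Solution}
\label{ssconj}

Consider a non-special solution of~\eqref{efermat}. Choose elliptic curves $E,E'$ over~$\Q$ with $j(E)=x$ and $j(E')=y$. Then
$$
u=j(E/C),\qquad v=j(E'/C'),
$$
where~$C$ and~$C'$ are cyclic of orders~$N$ and~$M$. Since there is no complex multiplication, $u$ determines~$C$ and $v$ determines~$C'$. So for $\sigma\in G_\Q$ we have
\begin{equation}
\label{efix}
\sigma C=C\iff\sigma u=u\iff\sigma v=v\iff\sigma C'=C'.
\end{equation}
Replacing $(u,v)$ by any conjugate gives another solution, with the same $x,y,N,M$.

Call $\sigma\in G_\Q$ \textsl{$\ell$-admissible} if it is a pro-$\ell$ element which stabilizes the prime-to-$\ell$ parts of~$C$ and~$C'$. For $\ell=2$ we also require it to act trivially on $E[4]$ and $E'[4]$, and for $\ell=3$ on $E[3]$ and $E'[3]$.

\begin{lemma}
\label{lstar}
Suppose that an $\ell$-admissible element moves~$u$. Then there are algebraic numbers $z,z'$ and~$\ell$ distinct conjugates $u_0=u,u_1,\dots,u_{\ell-1}$ of~$u$ such that
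\begin{align}
\label{estar}
\Phi_\ell(u_i,z)&=\Phi_\ell(1-u_i,z')=0&&(0\le i<\ell),\\
\label{epairs}
\Phi_{\ell^2}(u,u_i)&=\Phi_{\ell^2}(1-u,1-u_i)=0&&(0<i<\ell).
\end{align}
Moreover, $\ell\le13$.
\end{lemma}

\paragraph{Proof.}
After replacing the element by a power, we have an $\ell$-admissible~$\sigma$ with $\sigma u\ne u$ and $\sigma^\ell u=u$. Put $u_i=\sigma^iu$. By~\eqref{efix}, the $\ell$-part of~$C$ is stable under~$\sigma^\ell$ but not under~$\sigma$. Lemma~\ref{lpower} shows that its subgroup of index~$\ell$ is stable under~$\sigma$. Hence~$\ell C$ is stable under~$\sigma$, and the groups $\sigma^iC/\ell C$ are~$\ell$ distinct subgroups of order~$\ell$ of $E/\ell C$. The same holds for~$C'$. This proves~\eqref{estar}, with $z=j(E/\ell C)$ and $z'=j(E'/\ell C')$.

The quotients of an elliptic curve by two distinct subgroups of order~$\ell$ are linked by a cyclic isogeny of degree~$\ell^2$, which gives~\eqref{epairs}. Finally, \eqref{estar} contradicts Theorem~\ref{thcommon} if $\ell\ge17$. \qed

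\section{Proof of Theorem~\ref{thmain}}
\label{sproof}

We fix a non-special solution and keep the notation of Subsection~\ref{ssconj}.

\subsection{Large Primes}

By Mazur's theorem, \eqref{eprimes} is a consequence of the following statement.

\begin{proposition}
\label{plarge}
For every prime $p\ge17$ the groups $C[p]$ and $C'[p]$ are rational.
\end{proposition}

\paragraph{Proof.}
Suppose not, and let~$p$ be the largest prime for which this fails. By symmetry we may assume that $C[p]$ is not rational.

\medskip
\noindent\textsl{Step 1: pro-$p$ elements act trivially.}
Let $\ell\ne p$ be a prime divisor of~$N$. If $\ell<p$, then the order of $\GL_2(\Z/\ell^n\Z)$ is prime to~$p$. If $\ell>p$, then $C[\ell]$ is rational, so $\ell=37$, and the order of the image of~$G_\Q$ on $E[37^n]$ has no prime factors other than $2,3,37$. The same holds for~$M$ and~$E'$. Therefore every pro-$p$ element of~$G_\Q$ is $p$-admissible, for our solution and for all its conjugates. By Lemma~\ref{lstar} and~\eqref{efix},
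\begin{equation}
\label{etame}
\text{every pro-$p$ element of~$G_\Q$ stabilizes all conjugates of~$C$ and of~$C'$.}
\end{equation}
In particular, the normal closure of $\Q(u)$ has degree prime to~$p$.

An element of order~$p$ of $\GL_2(\F_p)$ stabilizes only one line, whereas $C[p]$ has at least two conjugates. So the image~$\Gamma$ of~$G_\Q$ on $E[p]$ has order prime to~$p$. By Proposition~\ref{pimages}.\ref{icartan}, it lies in the normalizer of a non-split Cartan subgroup.

\medskip
\noindent\textsl{Step 2: inertia at~$p$.}
We follow Serre \cite[\S1]{Se72}. Embed~$\overline\Q$ in~$\overline\Q_p$, and let~$G_K$ be the absolute Galois group of $K=\Q_p^{\mathrm{ur}}(p^{1/6})$. Over~$K$, each of~$E$ and~$E'$ has a quadratic twist which has good reduction or is a Tate curve. We pass to these twists, which does not change the action on subgroups.

If~$E$ were a Tate curve or had ordinary reduction, some element of~$G_K$ would act on $E[p]$ with eigenvalues~$1$ and~$\gamma^6$, where~$\gamma$ generates~$\F_p^\times$. Here $\gamma^6\ne\pm1$ because $p\ge17$. But an element of~$\Gamma$ with eigenvalues in~$\F_p$ is scalar or has trace~$0$. Hence~$E$ has good supersingular reduction.

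Consider the Newton polygon of multiplication by~$p$ in the formal group of~$E$. Its only possible vertex between $(1,1)$ and $(p^2,0)$ is a point $(p,h)$ with $h\in\frac16\Z$ and $0<h<1$. Such a vertex would give $p$-torsion points of valuation $h/(p^2-p)$, and~$p$ would divide the order of~$\Gamma$. So all non-zero points of $E[p]$ have the same valuation as $\pi=p^{1/(p^2-1)}$.

Dividing the formal parameter by~$\pi$ and reducing modulo~$\mm$ embeds $E[p]$ in the additive group of~$\overline\F_p$. An element $\sigma\in G_K$ acts on the image as multiplication by $\sigma\pi/\pi$. It stabilizes $C[p]$ if and only if this multiplier lies in~$\F_p$, that is, if and only if~$\sigma$ fixes $\pi^{p-1}=p^{1/(p+1)}$. Thus $C[p]$ has exactly
\begin{equation}
\label{ek}
k=\frac{p+1}{\gcd(p+1,6)}
\end{equation}
conjugates over~$K$.

A point of order~$p^2$ has valuation $1/(p^2(p^2-1))$, so its degree over~$K$ is divisible by~$p^2$. Its degree over the field of definition of the subgroup it generates divides $p(p-1)$. The latter field therefore has degree divisible by~$p$ over~$K$. By~\eqref{etame}, this forces $p^2\nmid N$.

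\medskip
\noindent\textsl{Step 3: the second curve.}
Since~$u$ is integral, so is~$v$, and~$E'$ has good reduction over~$K$. Hence~$G_K$ acts trivially on the prime-to-$p$ torsion of both~$E$ and~$E'$. As $k>1$, the group~$G_K$ moves~$C$. By~\eqref{efix} it moves the $p$-part of~$C'$, and in particular $p\mid M$.

If $C'[p]$ were rational, we would have $p^2\mid M$ and $p\in\{17,37\}$. Corollary~\ref{corbits} would then give a pro-$p$ element moving~$C'$, contrary to~\eqref{etame}. So $C'[p]$ is not rational, and Steps~1 and~2 apply to~$E'$ as well: its reduction is supersingular, and $p^2\nmid M$.

\medskip
\noindent\textsl{Step 4: conclusion.}
The groups~$pC$ and~$pC'$ have order prime to~$p$, so $z=j(E/pC)$ and $z'=j(E'/pC')$ lie in $K\cap\OO$. The number~$u$ has exactly~$k$ conjugates over~$K$. They are common roots of the polynomials~\eqref{etwo}, and they have the same reduction~$\xi$. Both~$\xi$ and $1-\xi$ are supersingular.

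The first case of~\eqref{eexc} does not occur, because~$0$ and~$1728$ are ordinary for $p=157\equiv1\bmod12$. The second is excluded by Lemma~\ref{l691}. So $\mu(\xi)=-2$ by~\eqref{eorders}, and Proposition~\ref{pdisc} gives $k\le8$. By~\eqref{ek}, this leaves five primes, whose supersingular invariants are as follows.
$$
\begin{array}{c|ccccc}
p&17&23&29&41&47\\
\hline
\xi&\{0,8\}&\{0,3,19\}&\{0,2,25\}&\{0,3,28,32\}&\{0,9,10,36,44\}
\end{array}
$$
(Each entry is the reduction of one of the singular moduli $0$, $1728$, $-3375$, $8000$, $-32768$, $54000$ at an inert prime, and the lists are complete by the mass formula.) In none of these sets do two elements, equal or not, add up to~$1$. This contradiction proves the proposition. \qed

\subsection{Small Primes}

It remains to prove~\eqref{ebound}, and by symmetry it suffices to bound~$N$. By Proposition~\ref{plarge}, Corollary~\ref{corbits} applies to~$E$ for every prime $\ell\mid N$. Write $N=\prod_{\ell\in\PP}\ell^{a_\ell}$, and put
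$$
m=\prod_{\ell\in\PP}m_\ell=1047198952800.
$$

For $\ell\in\PP$, let~$c_\ell$ be the highest power of~$\ell$ which divides one of the numbers $\ell'\pm1$ with $\ell'\in\PP$. Thus
$$
c_2=16,\qquad c_3=9,\qquad c_5=5,\qquad c_7=7,\qquad c_\ell=1\quad(\ell\ge11).
$$
If $\ell^{a_\ell}\le c_\ell m_\ell$ for every~$\ell$, then $N\le5040\,m<10^{16}$, and we are done. So assume that
\begin{equation}
\label{ebig}
\ell^{a_\ell}>c_\ell m_\ell
\end{equation}
for some~$\ell$, and let~$\sigma$ be the pro-$\ell$ element given by Corollary~\ref{corbits}.

We claim that $\sigma^{c_\ell}$ is $\ell$-admissible. Let $\ell'\in\PP$ be distinct from~$\ell$. An element of $\PGL_2(\F_{\ell'})$ of order prime to~$\ell'$ has order dividing $\ell'-1$ or $\ell'+1$. Hence $\sigma^{c_\ell}$ acts as a scalar on $E[\ell']$ and on $E'[\ell']$. The kernel of $\PGL_2(\Z_{\ell'})\to\PGL_2(\F_{\ell'})$ is a pro-$\ell'$ group, so it acts as a scalar on both $\ell'$-adic Tate modules. Finally, elements of $2$-power order in $\GL_2(\Z/4\Z)$ have order at most~$4$, and elements of $3$-power order in $\GL_2(\F_3)$ have order at most~$3$. The claim follows.

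By~\eqref{ebig}, the element $\sigma^{c_\ell}$ moves~$C$, and hence~$u$. So Lemma~\ref{lstar} applies, and $\ell\le13$. Let $d=[\Q(u):\Q]$. Conjugating~\eqref{epairs}, we find at least $d(\ell-1)$ points lying on both curves
\begin{equation}
\label{ecurves}
\Phi_{\ell^2}(X,Y)=0,\qquad\Phi_{\ell^2}(1-X,1-Y)=0.
\end{equation}
These curves are irreducible, of degree $\ell(\ell+1)$ in each variable.

They are also distinct. Indeed, a curve with complex multiplication by $\Z[(1+\sqrt{1-4\ell^2})/2]$ has a cyclic endomorphism of degree~$\ell^2$, so its invariant~$\eta$ satisfies $\Phi_{\ell^2}(\eta,\eta)=0$. If the curves~\eqref{ecurves} coincided, we would have $\Phi_{\ell^2}(1-\eta,1-\eta)=0$. Then $1-\eta$ would be a singular modulus too, contrary to Kühne's theorem.

Bézout's theorem on $\mathbb P^1\times\mathbb P^1$ now gives
$$
d\le\frac{2\ell^2(\ell+1)^2}{\ell-1}<5521.
$$
For each prime $\ell'\mid N$, the number of conjugates of the $\ell'$-part of~$C$ divides~$d$. By Corollary~\ref{corbits}, $\ell'^{\,a_{\ell'}}$ divides $m_{\ell'}d$. Hence~$N$ divides~$md$, and
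$$
N\le5520\,m<10^{16}.
$$
Theorem~\ref{thmain} is proved. \qed

\begin{remark}
\label{rend}
\upshape
\begin{enumerate}
\item
Let $N=M=p\ge17$ be prime. By Proposition~\ref{plarge}, both $E/C$ and $E'/C'$ would be non-CM curves over~$\Q$ with a rational subgroup of order~$p$. By Proposition~\ref{pimages}.\ref{imazur}, both~$u$ and~$v$ would be negative. Thus there is no non-special solution.

\item
Lemma~\ref{lstar} uses no property of the ground field. Let~$x$ and~$y$ be non-CM invariants in any subfield~$F$ of~$\C$, satisfying~\eqref{efermat}, and suppose that the largest prime divisor~$p$ of~$NM$ is at least~$17$. The argument of Step~1 shows that the normal closure of $F(u)$ has degree prime to~$p$ over~$F$. In particular, for $N=M=p\ge17$ there is no such solution in which the Galois image on $E[p]$ contains $\mathrm{SL}_2(\F_p)$.

\item
The constant in~\eqref{ebound} is surely far from optimal, since we have allowed the Galois image to be small at all eight primes at once. We have not determined the exact list of pairs $(N,M)$ which occur.
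\end{enumerate}
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BPR13}
Yu.~Bilu, P.~Parent, M.~Rebolledo, Rational points on $X_0^+(p^r)$, \textit{Ann. Inst. Fourier} \textbf{63} (2013), 957--984.

\bibitem{BE25}
A.~Bourdon, Ö.~Ejder, Rational isolated $j$-invariants from $X_1(\ell^n)$ and $X_0(\ell^n)$, arXiv:2506.19560.

\bibitem{Co87}
R.~F.~Coleman, Ramified torsion points on curves, \textit{Duke Math. J.} \textbf{54} (1987), 615--640.

\bibitem{Dw69}
B.~Dwork, $p$-adic cycles, \textit{Publ. Math. IHÉS} \textbf{37} (1969), 27--115.

\bibitem{Fu24}
L.~Furio, Effective bounds for adelic Galois representations attached to elliptic curves over the rationals, arXiv:2412.10340.

\bibitem{KZ98}
M.~Kaneko, D.~Zagier, Supersingular $j$-invariants, hypergeometric series, and Atkin's orthogonal polynomials, in \textit{Computational Perspectives on Number Theory}, AMS/IP Stud. Adv. Math. \textbf{7} (1998), 97--126.

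\bibitem{Ku13}
L.~Kühne, An effective result of André--Oort type II, \textit{Acta Arith.} \textbf{161} (2013), 1--19.

\bibitem{La65}
S.~Lang, Division points on curves, \textit{Ann. Mat. Pura Appl.} \textbf{70} (1965), 229--234.

\bibitem{Ma78}
B.~Mazur, Rational isogenies of prime degree, \textit{Invent. Math.} \textbf{44} (1978), 129--162.

\bibitem{Na18}
F.~Najman, Isogenies of non-CM elliptic curves with rational $j$-invariants over number fields, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{164} (2018), 179--184.

\bibitem{Pi17}
J.~Pila, On a modular Fermat equation, \textit{Comment. Math. Helv.} \textbf{92} (2017), 85--103.

\bibitem{RSZB22}
J.~Rouse, A.~V.~Sutherland, D.~Zureick-Brown, $\ell$-adic images of Galois for elliptic curves over~$\Q$ (with an appendix with J.~Voight), \textit{Forum Math. Sigma} \textbf{10} (2022), e62.

\bibitem{RZB15}
J.~Rouse, D.~Zureick-Brown, Elliptic curves over~$\Q$ and $2$-adic images of Galois, \textit{Res. Number Theory} \textbf{1} (2015), Art.~12.

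\bibitem{Se72}
J.-P.~Serre, Propriétés galoisiennes des points d'ordre fini des courbes elliptiques, \textit{Invent. Math.} \textbf{15} (1972), 259--331.

\bibitem{Se81}
J.-P.~Serre, Quelques applications du théorème de densité de Chebotarev, \textit{Publ. Math. IHÉS} \textbf{54} (1981), 123--201.

\bibitem{dS94}
E.~de~Shalit, Kronecker's polynomial, supersingular elliptic curves, and $p$-adic periods of modular curves, \textit{Contemp. Math.} \textbf{165} (1994), 135--148.

\end{thebibliography}
}

\end{document}
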